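\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathsf{C}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\kto}{\rightsquigarrow}

\begin{document}

\title{Arbitrary monads on higher monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
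Aguiar, Haim and L\'opez Franco lift an $n$-monoidal structure to the algebras over a $(p,q)$-monoidal monad that preserves reflexive coequalizers. We extend their theorem to monads that need not preserve any colimits. Suppose that the ground category is cocomplete and cowellpowered with a generating set, and that its first $p$ products preserve reflexive coequalizers and filtered colimits. Then the structure lifts if and only if the binary tensor products of algebras exist. Examples show that neither size condition and neither preservation condition can be deleted. A further example shows that the two halves of a duoidal structure may lift while the interchange law does not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The tensor product of two algebras over a monoidal monad is the recipient of a universal bilinear map. The idea goes back to Linton \cite{Li} and Kock \cite{K71a,K71b} and was developed by Guitart \cite{Gui}, Seal \cite{S} and Brandenburg \cite[Chapter 6]{Bra}. This product is a coequalizer in the category of algebras, and it exists in great generality. Its associativity is a more delicate matter. Seal proves it when the product of algebras preserves reflexive coequalizers, and he gives two conditions that can be tested on the ground category \cite[Sections 2.5 and 2.6]{S}. One is that the ground category be closed. The other requires, in particular, that the monad preserve reflexive coequalizers.

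Later work has mostly followed the second route. This is so for the $2$-categorical version of Szawiel and Zawadowski \cite{SZ}, the $\infty$-categorical version of Heine \cite[Theorem 6.3]{Hei} (with geometric realizations in place of coequalizers), and the version for module categories in \cite[Chapter 8]{Zor}. It is also so for the theorem of Aguiar, Haim and L\'opez Franco \cite[Theorem 8.1]{AHL}, which is our point of departure. They consider a monad $\Tc$ on an $n$-monoidal category $\Cs$ that is monoidal for the first $p$ products and comonoidal for the remaining $q$. They show that $\Cs^\Tc$ is $n$-monoidal if $\Cs$ has reflexive coequalizers and these are preserved by the first $p$ products and by $\Tc$. The condition on $\Tc$ excludes monads as basic as the powerset monad. Closedness, which they mention as an alternative in that example, excludes products as basic as the substitution of species.

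We show that both restrictions can be avoided at once. Let $\Cs$ be cocomplete and cowellpowered with a generating set (for instance, locally presentable), and let the first $p$ products preserve reflexive coequalizers and filtered colimits. Then, for \emph{every} $(p,q)$-monoidal monad, accessible or not, the $n$-monoidal structure lifts to $\Cs^\Tc$ as soon as the binary tensor products of algebras exist. To our knowledge this is new already for $n=1$. It is part of our main result, Theorem~\ref{t:main}, which also covers closed products and contains the theorem of \cite{AHL}.

The difficulty is that a coequalizer of algebras over an arbitrary monad comes with no description in terms of $\Cs$. For accessible monads one has the transfinite constructions of Kelly \cite{Kel}; Batanin, Cisinski and Weber \cite{BCW} lift accessible, coproduct-preserving lax monoidal structures by such means. In general these constructions need not converge. In Section~\ref{s:presheaves} we run a construction of this kind, but at each stage we identify everything that a given bilinear map cannot tell apart. The stages then remain bounded in size and the process stops. Identifying elements that behave alike in all contexts is the idea behind the Myhill--Nerode theorem, which Boja\'nczyk has formulated for monads \cite{Boj15}. There the contexts are operations of the monad, and the monad must be finitary \cite[Theorem 4.19]{Boj20}. Here the contexts come from the tensor product, and only the latter is subject to a finiteness condition.

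Section~\ref{s:monoidal} draws the consequence for one monoidal structure. Section~\ref{s:higher} passes to $n$ structures, following the method of iterated multilinearity of \cite{AHL}. Section~\ref{s:examples} disproves the two stronger statements that one would hope for. The first is that the condition on $\Tc$ may simply be erased from \cite[Theorem 8.1]{AHL} when $\Cs^\Tc$ is cocomplete. This fails even for a finitary monad on a locally finitely presentable category, and it also fails for cocontinuous products if either size condition is dropped (Theorem~\ref{t:sharp}). The second is that an $n$-monoidal structure lifts whenever each of its monoidal structures does. This fails for $n=2$ (Theorem~\ref{t:duoidal}).

\section{Preliminaries}\label{s:prelim}

We fix notation and state the facts to be quoted from \cite{AHL}. None of them involves an assumption on colimits. Numbered references to that paper follow its arXiv version.

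\subsection{Special categories}

Categories are locally small, and we assume global choice. A functor preserves reflexive coequalizers if it preserves all those that exist in its domain. For a tensor product, preservation of colimits is meant in each variable. We write $+$ for coproducts, $[f,g]$ for maps out of them, and $0$ for an initial object.

A \emph{generating set} in $\Cs$ is a set of objects $Z$ such that the functors $\Cs(Z,-)$ are jointly faithful. We call $\Cs$ \emph{special} if it is cocomplete and cowellpowered and has a generating set. These are the hypotheses of the dual special adjoint functor theorem. Locally presentable categories are special \cite[Theorem 1.58]{AR}.

\subsection{Kleisli maps}

Let $(\Tc,\mu,\eta)$ be a monad on $\Cs$, with free functor $\Fc:\Cs\to\Cs^\Tc$ and forgetful functor $\Uc$. The structure map of an algebra is denoted by the corresponding lowercase letter. If $W$ is an algebra and $f:X\to W$ is a map in $\Cs$, then $\bar f=w\circ\Tc f:\Fc X\to W$ is its extension to the free algebra.

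A \emph{Kleisli map} $X\kto Y$ is a morphism of the Kleisli category $\Cs_\Tc$, that is, a map $X\to\Tc Y$. Maps of $\Cs$ are called \emph{ordinary}. They give rise to Kleisli maps, for which we use the same symbols. An equality between ordinary maps is always meant in $\Cs$. Coproducts in $\Cs$ are also coproducts in $\Cs_\Tc$.

Let $\epsilon=\epsilon_Y:\Tc Y\kto Y$ be given by the identity of $\Tc Y$. For ordinary $f$, the following hold in $\Cs_\Tc$:
\begin{equation}\label{eq:eps}
\epsilon\,\eta=1,\qquad \epsilon\,\Tc f=f\epsilon,\qquad \epsilon_Y\,\mu_Y=\epsilon_Y\,\epsilon_{\Tc Y}.
\end{equation}

\subsection{Bilinear maps}\label{ss:bilinear}

Let $(\Tc,\varphi)$ be a monoidal monad on $(\Cs,\otimes,I)$. Thus $\Tc$ is lax monoidal, with structure maps $\varphi:\Tc X\otimes\Tc Y\to\Tc(X\otimes Y)$ and $\eta_I$, and $\mu$ and $\eta$ are monoidal transformations. Given algebras $A$, $B$ and $W$, a map $f:A\otimes B\to W$ is \emph{bilinear} if
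\[
f\circ(a\otimes b)=\bar f\circ\varphi.
\]
A bilinear map $u:A\otimes B\to A\boxtimes B$ is \emph{universal} if every other one factors through it by a unique morphism of algebras. Equivalently, $\bar u$ is the coequalizer in $\Cs^\Tc$ of the reflexive pair
\[
\bar\varphi,\ \Fc(a\otimes b):\ \Fc(\Tc A\otimes\Tc B)\rightrightarrows\Fc(A\otimes B).
\]
If this \emph{Linton coequalizer} exists for all $A$ and $B$, we say that $\boxtimes$ \emph{exists}. It is then a bifunctor and $u$ is natural. For free algebras, $\varphi$ itself is universal \cite[Lemma 3.6]{AHL}, so that $\Fc X\boxtimes\Fc Y\cong\Fc(X\otimes Y)$.

\subsection{Higher monoidal categories}\label{ss:nmon}

An \emph{$n$-monoidal category} \cite[Chapters 6 and 7]{AM} has monoidal structures $(\otimes_i,I_i)$, $1\le i\le n$, and for each $i<j$ an interchange law and three unit maps:
\begin{gather*}
\zeta:(A\otimes_jB)\otimes_i(C\otimes_jD)\to(A\otimes_iC)\otimes_j(B\otimes_iD),\\
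I_i\to I_i\otimes_jI_i,\qquad I_j\otimes_iI_j\to I_j,\qquad I_i\to I_j.
\end{gather*}
By a \emph{structure map} we mean one of these, or an associativity or unit constraint, or the inverse of such a constraint.

Each axiom equates two composites of structure maps, possibly tensored with identities. We only need to know the domains of these composites. Besides the pentagon and the triangle for each index, there are axioms for each $i<j$ with domains
\begin{gather*}
\bigl((A\otimes_jB)\otimes_i(C\otimes_jD)\bigr)\otimes_i(E\otimes_jF),\\
\bigl((A\otimes_jB)\otimes_jC\bigr)\otimes_i\bigl((D\otimes_jE)\otimes_jF\bigr),\\
I_i\otimes_i(A\otimes_jB),\qquad (I_j\otimes_jA)\otimes_i(I_j\otimes_jB),\\
(I_j\otimes_iI_j)\otimes_iI_j,\qquad I_i\otimes_iI_j,\qquad I_i,
\end{gather*}
or mirror images of these. Finally, there are eight axioms for each $i<j<k$. Their domains are the $a$-fold $\otimes_i$-products of $b$-fold $\otimes_j$-products of $c$-fold $\otimes_k$-products, for $a,b,c\in\{0,2\}$. A $0$-fold product is the unit object.

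\subsection{$(p,q)$-monoidal monads}

Let $p+q=n$. A \emph{$(p,q)$-monoidal monad} \cite[Section 8.3]{AHL} is a monad $\Tc$ with structures $\varphi_1,\dots,\varphi_n$ that make it a monoidal monad on $(\Cs,\otimes_i)$ for $i\le p$ and a comonoidal monad on $(\Cs,\otimes_i)$ for $i>p$. One requires
\begin{equation}\label{eq:double}
\Tc\zeta\circ\varphi_i\circ(\varphi_j\otimes_i\varphi_j)=\varphi_j\circ(\varphi_i\otimes_j\varphi_i)\circ\zeta
\qquad(i<j\le p),
\end{equation}
as well as
\begin{align*}
\varphi_j\circ\Tc\zeta\circ\varphi_i&=(\varphi_i\otimes_j\varphi_i)\circ\zeta\circ(\varphi_j\otimes_i\varphi_j)&&(i\le p<j),\\
(\varphi_i\otimes_j\varphi_i)\circ\varphi_j\circ\Tc\zeta&=\zeta\circ(\varphi_j\otimes_i\varphi_j)\circ\varphi_i&&(p<i<j),
\end{align*}
and the analogous conditions for the unit maps.

For $j>p$, the object $I_j$ is an algebra through the comonoidal structure, and the product $A\otimes_jB$ of two algebras is an algebra through $(a\otimes_jb)\circ\varphi_j$. The next lemma gathers \cite[Theorem 2.1, Lemma 7.1 and Section 5.1]{AHL}.

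\begin{lemma}\label{l:quoted}
Let $\Tc$ be a $(p,q)$-monoidal monad.
\begin{enumerate}[(i)]
\item The structure maps that involve only indices greater than $p$, evaluated at algebras, are morphisms of algebras.
\item Let $i\le p<j$. The map $I_j\otimes_iI_j\to I_j$ is $\varphi_i$-bilinear. If $f$ and $g$ are $\varphi_i$-bilinear, so is $(f\otimes_jg)\circ\zeta$.
\end{enumerate}
\end{lemma}

\section{Presheaves on the Kleisli category}\label{s:presheaves}

When a product is not closed, the functor $\Cs(X\otimes-,W)$ has to stand in for the missing internal hom. If $W$ is an algebra, this functor is a presheaf on the Kleisli category. We study such presheaves here. Throughout, $\Tc$ is an arbitrary monad on $\Cs$. From Section~\ref{ss:indiscernible} to the end of this section, $\Cs$ is special.

\subsection{Linear elements}\label{ss:linear}

Let $P:\Cs_\Tc^{\mathrm{op}}\to\Set$ be a functor. For $h\in P(Y)$ and $x:Z\kto Y$, we write $hx$ for $P(x)(h)$. We call $P$ \emph{admissible} if its restriction to $\Cs$ turns reflexive coequalizers and colimits of nonempty chains into limits.

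Let $B$ be an algebra. An element $h\in P(B)$ is \emph{linear} if $hb=h\epsilon$. If $h$ is linear and $f:A\to B$ is a morphism of algebras, then
\[
hfa=hb\,\Tc f=h\epsilon\,\Tc f=hf\epsilon.
\]
Thus linear elements form a presheaf $P^\lin$ on $\Cs^\Tc$.

For example, an algebra $W$ defines an admissible presheaf $P_W$, with $P_W(Y)=\Cs(Y,W)$ and $hx=\bar h\circ x$. Its linear elements are the morphisms of algebras into~$W$.

\subsection{Indiscernible maps}\label{ss:indiscernible}

Let $h\in P(Y)$. Two Kleisli maps $x,x':Z\kto Y$ are \emph{indiscernible} for $h$, written $x\sim_hx'$, if
\[
h[1,x]=h[1,x']\quad\text{in }P(Y+Z).
\]
This is an equivalence relation. If $x\sim_hx'$, then precomposition with $1+z$ and with $c+1$ gives
\begin{equation}\label{eq:context}
xz\sim_hx'z\qquad\text{and}\qquad h[c,x]=h[c,x']
\end{equation}
for all Kleisli maps $z$ into $Z$ and $c$ into $Y$. Likewise $h[x,c]=h[x',c]$ and $hx=hx'$.

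\begin{lemma}\label{l:section}
If $x$ and $x'$ have a common section and $hx=hx'$, then $x\sim_hx'$.
\end{lemma}
\begin{proof}
If $s$ is the section, then $[1,x]=x[s,1]$ and $[1,x']=x'[s,1]$.
\end{proof}

We say that $h$ is \emph{reduced} if any two \emph{ordinary} maps that are indiscernible for $h$ are equal. An element of $P_W(Y)$ is reduced precisely when it is a monomorphism $Y\to W$ in $\Cs$.

\subsection{Reduction}

A \emph{collapse} is a transfinite composite of regular epimorphisms in $\Cs$.

\begin{lemma}\label{l:collapse}
If $P$ is admissible and $r$ is a collapse, then $P(r+1_Z)$ is injective for every object $Z$. In particular, $P(r)$ is injective.
\end{lemma}
\begin{proof}
The functor $(-)+Z$ preserves connected colimits, so $r+1_Z$ is a collapse, and it suffices to treat $r$. The coequalizer of $x,x':V\to Y$ is also the coequalizer of the reflexive pair $[1,x],[1,x']:Y+V\to Y$. Hence $P$ takes regular epimorphisms to injections. The claim follows by transfinite induction, since $P$ takes colimits of chains to limits.
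\end{proof}

\begin{lemma}\label{l:reduction}
Let $P$ be admissible and $h\in P(Y)$. There are a collapse $r:Y\to Y'$ and a reduced element $h'\in P(Y')$ with $h'r=h$.
\end{lemma}
\begin{proof}
If $h$ is not reduced, choose distinct ordinary maps $x\sim_hx'$. By admissibility, $h$ descends to the coequalizer of the reflexive pair $[1,x],[1,x']$. This coequalizer map is not a monomorphism. Repeat the step, passing to colimits at limit ordinals, where the element descends again by admissibility. In the resulting chain no map between distinct stages is a monomorphism, so the stages are pairwise nonisomorphic quotients of $Y$. Since $\Cs$ is cowellpowered, the process stops.
\end{proof}

We call $(r,h')$ a \emph{reduction} of $h$.

\subsection{The syntactic algebra of an element}

The next result is the main step of the paper.

\begin{proposition}\label{p:syntactic}
Let $P$ be admissible and $h\in P(X)$. There are an algebra $(Y,y)$, an ordinary map $v:X\to Y$ and a reduced element $k\in P(Y)$ with the following properties.
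\begin{enumerate}[(i)]
\item We have $kv=h$ and $y\sim_k\epsilon$. In particular, $k$ is linear.
\item If $x\sim_hx'$, then $vx\sim_kvx'$.
\item For every admissible presheaf $P'$, a linear element $l\in P'(Y)$ is determined by $lv$.
\end{enumerate}
\end{proposition}
\begin{proof}
We define a chain of ordinary maps $e_{\alpha\beta}:Y_\alpha\to Y_\beta$, indexed by all ordinals, and elements $h_\alpha\in P(Y_\alpha)$ with $h_\beta e_{\alpha\beta}=h_\alpha$. Start with $Y_0=X$ and $h_0=h$. Given $h_\alpha$, choose a reduction of $h_\alpha\epsilon\in P(\Tc Y_\alpha)$:
\[
r_\alpha:\Tc Y_\alpha\to Y_{\alpha+1},\qquad h_{\alpha+1}r_\alpha=h_\alpha\epsilon.
\]
Put $e_{\alpha,\alpha+1}=r_\alpha\eta$. At a limit ordinal $\beta$, the earlier elements define an element of $P$ at the colimit of the earlier objects. We obtain $Y_\beta$ and $h_\beta$ by reducing it.

Thus $h_\beta$ is reduced for all $\beta>0$. By Lemma~\ref{l:collapse}, we also have the following.
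\begin{itemize}
\item[($*$)] If $P'$ is admissible and $\beta$ is a limit ordinal, an element of $P'(Y_\beta+Z)$ is determined by its restrictions to $Y_\alpha+Z$, for $\alpha$ in any cofinal subset of~$\beta$.
\end{itemize}

\smallskip
\emph{Step 1. If $x\sim_{h_\alpha}x'$, then $e_{\alpha\beta}x\sim_{h_\beta}e_{\alpha\beta}x'$ for all $\beta\ge\alpha$.}

We use induction on $\beta$. For any Kleisli map $z$ into $Y_\beta$,
\[
h_{\beta+1}[1,e_{\beta,\beta+1}z](r_\beta+1)=h_{\beta+1}r_\beta[1,\eta z]=h_\beta\epsilon[1,\eta z]=h_\beta[\epsilon,z].
\]
By \eqref{eq:context}, the last term depends only on the class of $z$ under $\sim_{h_\beta}$. Canceling $r_\beta+1$ by Lemma~\ref{l:collapse} gives the successor case. The limit case follows from ($*$), because the restriction of $h_\beta[1,e_{\alpha\beta}x]$ to $Y_\gamma+Z$ is $h_\gamma[1,e_{\alpha\gamma}x]$ for $\alpha\le\gamma<\beta$.

\smallskip
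\emph{Step 2. For $\alpha<\beta$ we have}
\begin{equation}\label{eq:evaluation}
e_{\alpha+1,\beta}\,r_\alpha\sim_{h_\beta}e_{\alpha\beta}\,\epsilon.
\end{equation}

By Step 1 we may assume that $\beta=\alpha+1$. Then
\begin{align*}
h_{\alpha+1}[1,r_\alpha](r_\alpha+1)&=h_\alpha\epsilon[1,1]=h_\alpha[\epsilon,\epsilon],\\
h_{\alpha+1}[1,r_\alpha\eta\epsilon](r_\alpha+1)&=h_\alpha\epsilon[1,\eta\epsilon]=h_\alpha[\epsilon,\epsilon],
\end{align*}
and we cancel $r_\alpha+1$.

\smallskip
\emph{Step 3. For $\beta>0$ and every object $Z$, the map}
\[
\tp_\beta:\Cs(Z,Y_\beta)\to P(X+Z),\qquad x\mapsto h_\beta[e_{0\beta},x],
\]
\emph{is injective.}

Suppose $\tp_\beta(x)=\tp_\beta(x')$. We show by induction on $\alpha\le\beta$ that
\[
h_\beta[e_{\alpha\beta},x]=h_\beta[e_{\alpha\beta},x'].
\]
For $\alpha=0$ this is the assumption, and at limit ordinals it follows from ($*$). For $\alpha<\beta$, \eqref{eq:evaluation} and \eqref{eq:context} give
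\[
h_\beta[e_{\alpha+1,\beta},x](r_\alpha+1)
=h_\beta[e_{\alpha\beta}\epsilon,x]
=h_\beta[e_{\alpha\beta},x](\epsilon+1),
\]
and the same holds for $x'$. Canceling $r_\alpha+1$ takes us from $\alpha$ to $\alpha+1$. For $\alpha=\beta$ we obtain $x\sim_{h_\beta}x'$. Since $h_\beta$ is reduced, $x=x'$.

\smallskip
\emph{Step 4. There is $\gamma>0$ such that $e_{\gamma,\gamma+1}$ is invertible.}

For $0<\alpha\le\beta$ we have $\tp_\beta(e_{\alpha\beta}x)=\tp_\alpha(x)$. By Step 3, $e_{\alpha\beta}$ is therefore a monomorphism. Moreover, for fixed $Z$ the images of the maps $\tp_\beta$ form an increasing chain of subsets of the set $P(X+Z)$, and this chain is eventually constant. Hence there is $\alpha>0$ such that $\Cs(Z,e_{\alpha\beta})$ is bijective for all $\beta\ge\alpha$ and all $Z$ in the generating set. These maps $e_{\alpha\beta}$ are then epimorphisms.

Since $\Cs$ is cowellpowered, two of them define the same quotient of $Y_\alpha$. So $e_{\gamma\delta}$ is invertible for some $\alpha\le\gamma<\delta$. The monomorphism $e_{\gamma+1,\delta}$ is then a split epimorphism, hence invertible, and so is $e_{\gamma,\gamma+1}$.

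\smallskip
\emph{Step 5. The algebra.}

Put
\[
Y=Y_\gamma,\qquad k=h_\gamma,\qquad v=e_{0\gamma},\qquad y=e_{\gamma,\gamma+1}^{-1}\,r_\gamma.
\]
Then $y\eta=1$ and $kv=h$. Relation \eqref{eq:evaluation} for the pair $(\gamma,\gamma+1)$, transported along the isomorphism $e_{\gamma,\gamma+1}$, says that $y\sim_k\epsilon$. Using \eqref{eq:eps} and \eqref{eq:context}, we find
\[
y\,\Tc y\ \sim_k\ \epsilon\,\Tc y=y\,\epsilon\ \sim_k\ \epsilon\,\epsilon=\epsilon\,\mu\ \sim_k\ y\,\mu.
\]
The two ends are ordinary maps and $k$ is reduced, so they are equal. Thus $(Y,y)$ is an algebra and (i) holds. Property (ii) is Step 1.

For $\alpha<\gamma$ we have, in the same way,
\[
e_{\alpha+1,\gamma}\,r_\alpha\ \sim_k\ e_{\alpha\gamma}\,\epsilon=\epsilon\,\Tc e_{\alpha\gamma}\ \sim_k\ y\,\Tc e_{\alpha\gamma},
\]
and hence $e_{\alpha+1,\gamma}r_\alpha=y\,\Tc e_{\alpha\gamma}$. If $l\in P'(Y)$ is linear, it follows that
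\[
l\,e_{\alpha+1,\gamma}\,r_\alpha=l\,y\,\Tc e_{\alpha\gamma}=l\,\epsilon\,\Tc e_{\alpha\gamma}=l\,e_{\alpha\gamma}\,\epsilon.
\]
By Lemma~\ref{l:collapse}, $le_{\alpha+1,\gamma}$ is determined by $le_{\alpha\gamma}$. Together with ($*$) for $Z=0$, this shows by induction that $l$ is determined by $le_{0\gamma}$. This is (iii).
\end{proof}

\subsection{Linear elements and coequalizers}

\begin{theorem}\label{t:descent}
Let $\Tc$ be any monad on a special category $\Cs$ and let $P$ be an admissible presheaf. Then $P^\lin$ turns every reflexive coequalizer that exists in $\Cs^\Tc$ into an equalizer.
\end{theorem}
\begin{proof}
Let $\pi:B\to Q$ be the coequalizer in $\Cs^\Tc$ of a reflexive pair $f,g:A\to B$. Let $h\in P(B)$ be linear with $hf=hg$, and apply Proposition~\ref{p:syntactic} to $h$.

Lemma~\ref{l:section} gives $f\sim_hg$. It also gives $b\sim_h\epsilon$, since $\eta$ is a common section of $b$ and $\epsilon$. Therefore
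\[
vf\sim_kvg\qquad\text{and}\qquad vb\ \sim_k\ v\epsilon=\epsilon\,\Tc v\ \sim_k\ y\,\Tc v.
\]
As $k$ is reduced, $v$ is a morphism of algebras and $vf=vg$. So $v=v'\pi$ for a morphism of algebras $v':Q\to Y$. The element $kv'\in P(Q)$ is linear and $kv'\pi=h$.

It remains to see that a linear element $l\in P(Q)$ is determined by $l\pi$. Apply the preceding paragraph to the presheaf $P_Q$ and its linear element $\pi\in P_Q(B)$. We obtain morphisms of algebras
\[
v:B\to Y,\qquad k:Y\to Q,\qquad v':Q\to Y
\]
with $kv=\pi$ and $kv'\pi=\pi$. Hence $kv'=1$. Being reduced, $k$ is also a monomorphism, so it is an isomorphism. By Proposition~\ref{p:syntactic}(iii), with $P'=P$, the linear element $lk$ is determined by $lkv=l\pi$. Hence so is $l$.
\end{proof}

\section{Monoidal monads}\label{s:monoidal}

Let $(\Tc,\varphi)$ be a monoidal monad on $(\Cs,\otimes,I)$. We show that the tensor product of algebras preserves reflexive coequalizers in any of three situations.

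\subsection{Three conditions}\label{ss:conditions}

\begin{enumerate}[(A)]
\item $\Cs$ has reflexive coequalizers, and the functors $\Tc(X\otimes-)$ and $\Tc(-\otimes X)$ preserve them, for all $X$.
\item The functors $X\otimes-$ and $-\otimes X$ have right adjoints, for all $X$.
\item $\Cs$ is special, and $\otimes$ preserves reflexive coequalizers and filtered colimits.
\end{enumerate}
The first two are the situations considered in \cite{S}, and the hypotheses of \cite{AHL} imply~(A). Conditions (B) and (C) do not mention the monad.

Under (A), the functor $\Tc\cong\Tc(I\otimes-)$ preserves reflexive coequalizers. So $\Uc$ creates them \cite[Lemma 1.2]{AHL}, and $\boxtimes$ exists.

\subsection{Preservation of coequalizers}

\begin{proposition}\label{p:preserve}
Suppose that $\boxtimes$ exists and that one of {\upshape(A)}, {\upshape(B)}, {\upshape(C)} holds. Then $\boxtimes$ preserves reflexive coequalizers.
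\end{proposition}
\begin{proof}
By symmetry it suffices to treat the second variable. The product $\otimes$ extends to a bifunctor on $\Cs_\Tc$, given on Kleisli maps by $\varphi\circ(x\otimes z)$ \cite[Section 1.2]{S}. For an object $X$ and an algebra $W$ we thus have a presheaf on $\Cs_\Tc$,
\[
P_{X,W}=P_W(X\otimes-),
\]
and a Kleisli map $X'\kto X$ induces a morphism $P_{X,W}\to P_{X',W}$.

In the notation of Section~\ref{ss:linear}, a map $h:A\otimes B\to W$ is bilinear when $h(a\otimes b)=h(\epsilon\otimes\epsilon)$. This is equivalent to
\[
h(a\otimes1)=h(\epsilon\otimes1)\qquad\text{and}\qquad h(1\otimes b)=h(1\otimes\epsilon),
\]
which is Kock's criterion \cite{K71a}. Indeed, these two equations follow by precomposition with $1\otimes\eta$ and $\eta\otimes1$, and they imply $h(a\otimes b)=h(\epsilon\otimes b)=h(\epsilon\otimes\epsilon)$. We therefore have an equalizer of presheaves on $\Cs^\Tc$,
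\[
\Cs^\Tc(A\boxtimes-,W)\longrightarrow P_{A,W}^\lin\rightrightarrows P_{\Tc A,W}^\lin,
\]
in which the parallel maps are induced by $a$ and $\epsilon$. Since limits commute, it is enough to prove for each $P=P_{X,W}$ that $P^\lin$ turns reflexive coequalizers into equalizers.

Under (C), $P$ is admissible and Theorem~\ref{t:descent} applies.

Under (B), the restriction of $P$ to $\Cs$ has a universal element $\rho\in P(R)$. Define $r:\Tc R\to R$ by $\rho r=\rho\epsilon$. By \eqref{eq:eps}, $\rho r\eta=\rho$ and $\rho r\,\Tc r=\rho\epsilon\epsilon=\rho r\mu$, so $(R,r)$ is an algebra. For $f:B\to R$ we have $\rho f\epsilon=\rho r\,\Tc f$. Hence $\rho f$ is linear exactly when $f$ is a morphism of algebras, and $P^\lin$ is representable.

Under (A), $\Fc(X\otimes-)$ preserves reflexive coequalizers, because $\Uc$ creates them. Hence $P\cong\Cs^\Tc(\Fc(X\otimes-),W)$ turns those of $\Cs$ into equalizers. So the presheaves $P\Uc$ and $P\Tc\Uc$ turn those of $\Cs^\Tc$ into equalizers. By definition, $P^\lin$ is the equalizer of two maps between these presheaves.
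\end{proof}

\section{Higher monoidal monads}\label{s:higher}

Let $\Tc$ be a $(p,q)$-monoidal monad on an $n$-monoidal category $\Cs$. We extend the double multilinear maps of \cite[Section 6]{AHL} to arbitrary iterated products. This allows us to treat all structure maps and all axioms together.

\subsection{Words}\label{ss:words}

Suppose that $\boxtimes_i$ exists for each $i\le p$, with universal bilinear map $u_i$. For these $i$, put $I_i^\Tc=\Fc I_i$ and $u_i^0=\eta:I_i\to I_i^\Tc$. For $j>p$, let $A\boxtimes_jB$ and $I_j^\Tc$ be the algebras $A\otimes_jB$ and $I_j$, and let $u_j$ and $u_j^0$ be identities.

A \emph{word} is a formal expression built from distinct variables, the constants $I_i$, and the operations $\otimes_i$. Given a word $\sigma$ and a family $A$ of algebras, one for each variable, let $\sigma(A)$ be the value of the word in $\Cs$. Let $\sigma^\Tc(A)$ be its value in $\Cs^\Tc$, computed with $\boxtimes_i$ and $I_i^\Tc$. There is a natural map
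\[
u_\sigma:\sigma(A)\to\sigma^\Tc(A)
\]
in $\Cs$. It is the identity for a variable, $u_i^0$ for the constant $I_i$, and
\[
u_{\sigma\otimes_i\tau}=u_i\circ(u_\sigma\otimes_iu_\tau).
\]

Each structure map $\theta$ of $\Cs$ goes from a word $\sigma$ to a word $\tau$. We say that the $n$-monoidal structure of $\Cs$ \emph{lifts} if $\boxtimes_1,\dots,\boxtimes_p$ exist and $(\Cs^\Tc,\boxtimes_i,I_i^\Tc)_{1\le i\le n}$ is an $n$-monoidal category with structure maps $\theta^\Tc$ such that
\begin{equation}\label{eq:lift}
\theta^\Tc\circ u_\sigma=u_\tau\circ\theta.
\end{equation}
This says that $\Uc$ is lax monoidal for all $n$ structures, compatibly with the interchange laws and unit maps. The structure constructed in \cite{AHL} is defined by these same equations.

\subsection{Linearity with respect to a word}

A word is \emph{lax} if all its indices are at most $p$. For such a word, iterating the maps $\varphi_i$ and $\eta_{I_i}$ gives
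\[
\varphi_\sigma:\sigma(\Tc X)\to\Tc\sigma(X),\qquad\text{with}\quad\varphi_\sigma\circ\sigma(\eta)=\eta.
\]
A map $f:\sigma(A)\to W$ into an algebra is \emph{$\sigma$-linear} if $f\circ\sigma(a)=\bar f\circ\varphi_\sigma$. Equivalently, $\bar f$ coequalizes the pair
\begin{equation}\label{eq:pair}
\overline{\varphi_\sigma},\ \overline{\eta\circ\sigma(a)}:\ \Fc\sigma(\Tc A)\rightrightarrows\Fc\sigma(A),
\end{equation}
which is reflexive with common section $\Fc\sigma(\eta)$.

\begin{lemma}\label{l:u-linear}
For every lax word $\sigma$, the map $u_\sigma$ is $\sigma$-linear.
\end{lemma}
\begin{proof}
This is clear for variables and constants. For maps $f$ and $g$ from objects to algebras, bilinearity of $u_i$ and naturality of $\varphi_i$ give
\begin{equation}\label{eq:bar}
u_i\circ(\bar f\otimes_i\bar g)=\overline{u_i\circ(f\otimes_ig)}\circ\varphi_i.
\end{equation}
If the lemma holds for $\sigma$ and $\tau$, then
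\begin{align*}
u_{\sigma\otimes_i\tau}\circ\bigl(\sigma(a)\otimes_i\tau(b)\bigr)
&=u_i\circ(\overline{u_\sigma}\otimes_i\overline{u_\tau})\circ(\varphi_\sigma\otimes_i\varphi_\tau)\\
&=\overline{u_{\sigma\otimes_i\tau}}\circ\varphi_i\circ(\varphi_\sigma\otimes_i\varphi_\tau).
\end{align*}
This is the claim for $\sigma\otimes_i\tau$.
\end{proof}

We call a lax word $\sigma$ \emph{universal} if $\overline{u_\sigma}$ is the coequalizer of \eqref{eq:pair} in $\Cs^\Tc$, for all $A$. This means that every $\sigma$-linear map factors through $u_\sigma$ by a unique morphism of algebras. Variables and constants are universal.

\begin{lemma}\label{l:universal}
Let $i\le p$ and suppose that $\boxtimes_i$ preserves reflexive coequalizers. If $\sigma$ and $\tau$ are universal, so is $\sigma\otimes_i\tau$.
\end{lemma}
\begin{proof}
A bifunctor that preserves reflexive coequalizers in each variable preserves them in both variables jointly \cite[Lemma 0.17]{J}. So $\overline{u_\sigma}\boxtimes_i\overline{u_\tau}$ is the coequalizer of the $\boxtimes_i$-product of the pairs \eqref{eq:pair} for $\sigma$ and $\tau$.

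Identify $\Fc X\boxtimes_i\Fc Y$ with $\Fc(X\otimes_iY)$, so that $u_i=\varphi_i$ on free algebras. Then \eqref{eq:bar} says that
\[
\bar f\boxtimes_i\bar g=\overline{u_i\circ(f\otimes_ig)}.
\]
Since $\varphi_i\circ(\varphi_\sigma\otimes_i\varphi_\tau)=\varphi_{\sigma\otimes_i\tau}$ and $\varphi_i\circ(\eta\otimes_i\eta)=\eta$, the product of the two pairs is the pair \eqref{eq:pair} for $\sigma\otimes_i\tau$. By the same formula, its coequalizer is $\overline{u_{\sigma\otimes_i\tau}}$.
\end{proof}

We say that $\varphi_i$ is \emph{representable} if $\boxtimes_i$ exists and all words in the single index $i$ are universal. By Lemma~\ref{l:universal}, this holds when $\boxtimes_i$ preserves reflexive coequalizers.

\subsection{Higher monoidal structure on the category of algebras}

The following criterion makes no assumption on colimits in $\Cs$.

\begin{proposition}\label{p:criterion}
Suppose that $\varphi_i$ is representable for each $i\le p$, and that $\boxtimes_i$ preserves reflexive coequalizers for each $i<p$. Then the $n$-monoidal structure lifts, in a unique way.
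\end{proposition}
\begin{proof}
Call a word \emph{ordered} if the indices of its operations and constants increase weakly from the outside in. Every ordered lax word is universal. Indeed, if its outer operation has index $p$, it involves no other index. If the outer index is smaller, we use Lemma~\ref{l:universal} and induction.

A general ordered word $\sigma$ arises from an ordered lax word $\sigma_0$ by replacing the variables with words whose indices all exceed $p$. The map $u_\sigma$ is $u_{\sigma_0}$, evaluated at the algebras that these inner words define. Therefore:
\begin{itemize}
\item[($\dagger$)] If $\sigma$ is ordered, a morphism of algebras out of $\sigma^\Tc(A)$ is determined by its composite with $u_\sigma$.
\end{itemize}
By Section~\ref{ss:nmon}, the domain of every structure map and of every axiom is an ordered word.

Let $\theta:\sigma\to\tau$ be a structure map. We construct a morphism of algebras $\theta^\Tc$ satisfying \eqref{eq:lift}. There are three cases.
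\begin{enumerate}[(i)]
\item All indices are at most $p$. Then $\Tc\theta\circ\varphi_\sigma=\varphi_\tau\circ\theta$. For the associativity and unit constraints, these are the axioms of a monoidal functor. For $\zeta$ it is \eqref{eq:double}. For the unit maps it is naturality of $\eta$, because $\varphi_\sigma=\eta$ when $\sigma$ has no variables. By Lemma~\ref{l:u-linear},
\[
u_\tau\circ\theta\circ\sigma(a)=u_\tau\circ\tau(a)\circ\theta=\overline{u_\tau}\circ\varphi_\tau\circ\theta=\overline{u_\tau\circ\theta}\circ\varphi_\sigma.
\]
So $u_\tau\circ\theta$ is $\sigma$-linear, and universality of $\sigma$ provides $\theta^\Tc$.
\item The indices are $i\le p<j$. If $\sigma=I_i$, take $\theta^\Tc=\overline{u_\tau\circ\theta}$. Otherwise $u_\sigma$ is a universal $\varphi_i$-bilinear map, and $u_\tau\circ\theta$ is $\varphi_i$-bilinear by Lemma~\ref{l:quoted}(ii).
\item All indices exceed $p$. Take $\theta^\Tc=\theta$, by Lemma~\ref{l:quoted}(i).
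\end{enumerate}
By ($\dagger$), the maps $\theta^\Tc$ are unique and natural, and mutually inverse constraints lift to mutually inverse maps.

Relation \eqref{eq:lift} is stable under composition. It is stable under tensoring with identities, by naturality of the $u_i$. It is stable under substitution of words for variables, by naturality of $\theta$. Hence it holds for the two composites $\Theta_1,\Theta_2:\sigma\to\tau$ in any axiom and the corresponding composites in $\Cs^\Tc$. The axiom for $\Cs$ gives
\[
\Theta_1^\Tc\circ u_\sigma=u_\tau\circ\Theta_1=u_\tau\circ\Theta_2=\Theta_2^\Tc\circ u_\sigma,
\]
and ($\dagger$) gives $\Theta_1^\Tc=\Theta_2^\Tc$.
\end{proof}

We can now state the main result. The conditions are those of Section~\ref{ss:conditions}.

\begin{theorem}\label{t:main}
Let $\Tc$ be a $(p,q)$-monoidal monad on an $n$-monoidal category $\Cs$. Suppose that each of $\otimes_1,\dots,\otimes_p$ satisfies one of the conditions {\upshape(A)}, {\upshape(B)}, {\upshape(C)}, which may vary with the index. Then the following are equivalent.
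\begin{enumerate}[(i)]
\item For each $i\le p$, every pair of algebras has a universal $\varphi_i$-bilinear map.
\item The $n$-monoidal structure of $\Cs$ lifts to $\Cs^\Tc$.
\end{enumerate}
In this case the lifted structure is unique, and $\boxtimes_1,\dots,\boxtimes_p$ preserve reflexive coequalizers.
\end{theorem}
\begin{proof}
Statement (i) is part of (ii). If (i) holds, then each $\boxtimes_i$ with $i\le p$ preserves reflexive coequalizers by Proposition~\ref{p:preserve}. So each such $\varphi_i$ is representable by Lemma~\ref{l:universal}, and Proposition~\ref{p:criterion} applies.
\end{proof}

Under (A), statement (i) is automatic. Theorem~\ref{t:main} therefore contains \cite[Theorem 8.1]{AHL}. The algebras over an accessible monad on a locally presentable category form a cocomplete category \cite[2.78]{AR}, which gives another case in which (i) is automatic.

\begin{corollary}
Let $\Cs$ be a locally presentable $n$-monoidal category whose first $p$ products preserve sifted colimits. Its structure lifts to the algebras over every accessible $(p,q)$-monoidal monad.
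\end{corollary}

\subsection{Example: the powerset monad on species}

Let $\Cs$ be the category of set species that are empty on the empty set. It is a presheaf category. It is duoidal under substitution and the cartesian product \cite[Example 6.19]{AM}, where
\[
(\mathrm P\circ\mathrm Q)[I]=\coprod_{\pi}\ \mathrm P[\pi]\times\prod_{B\in\pi}\mathrm Q[B]
\]
and $\pi$ runs over the partitions of $I$. Both products satisfy (C).

Let $\Tc$ apply the full powerset monad to each component. Taking products of subsets makes $\Tc$ monoidal for both structures. Both sides of \eqref{eq:double} send a family of subsets to the image of their product under $\zeta$, so $\Tc$ is $(2,0)$-monoidal. The algebras are species of complete $\vee$-semilattices, and they form a cocomplete category. By Theorem~\ref{t:main}, the duoidal structure lifts.

For substitution, condition (A) fails because $\Tc$ does not preserve reflexive coequalizers \cite[Section 3.12]{AHL}. Condition (B) fails because $\mathrm P\circ(-)$ need not preserve coproducts.

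\section{Counterexamples}\label{s:examples}

Condition (C) is not necessary for an individual monad, as the identity monad shows. We prove here that neither of its two preservation requirements and neither of its two size requirements can be deleted. We also show that statement (i) of Theorem~\ref{t:main} is not automatic, and that representability alone does not suffice in Proposition~\ref{p:criterion}.

\begin{theorem}\label{t:sharp}
For each item below there is a monoidal monad $\Tc$ on a symmetric monoidal category $\Cs$ with the stated properties, such that $\Cs$ and $\Cs^\Tc$ are cocomplete and
\[
(A\boxtimes B)\boxtimes C\not\cong A\boxtimes(B\boxtimes C)
\]
for some algebras $A$, $B$, $C$.
\begin{enumerate}[(a)]
\item $\Cs$ is locally finitely presentable, $\Tc$ is finitary, and $\otimes$ preserves reflexive coequalizers.
\item $\Cs$ is locally finitely presentable, $\Tc$ is finitary, and $\otimes$ preserves filtered colimits.
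\item $\Cs$ has a generating set and $\otimes$ preserves all small colimits.
\item $\Cs$ is cowellpowered and $\otimes$ preserves all small colimits.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{ss:extension}--\ref{ss:large}.

\subsection{Square-zero extensions}\label{ss:extension}

All the examples come from the familiar extension of a ring by a module, carried out for categories. The data are:
\begin{itemize}
\item a cocomplete category $\As$ with a monad $\Sc$;
\item an endofunctor $G$ of $\As$ that preserves finite coproducts;
\item a transformation $\lambda:G\Sc\to\Sc G$ with $\lambda\circ G\eta=\eta G$ and $\lambda\circ G\mu=\mu G\circ\Sc\lambda\circ\lambda\Sc$;
\item a monad morphism $\kappa:\Sc\to\Sc$ with $\kappa G\circ\lambda=\lambda\circ G\kappa$.
\end{itemize}
For $(i,j)\in\Nb^2$, let $\lambda_{ij}:G^i\Sc\to\Sc G^i$ be the $i$-fold iterate of $\lambda$ followed by $\kappa^j$. These maps are compatible with $\eta$ and $\mu$ in the same way as $\lambda$, and
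\begin{equation}\label{eq:lambda}
\lambda_{i+i',j+j'}=\lambda_{ij}G^{i'}\circ G^i\lambda_{i'j'}.
\end{equation}
Let $(i,j)$ act on $\As$ as $G^i$. We extend this to an action $m\cdot X$ of a locally finitely presentable symmetric monoidal category $\Ms$, in one of two ways.

\begin{enumerate}[(I)]
\item Suppose that $\As$ and $\Sc$ are additive. Order $\Nb^2$ by total degree and then lexicographically, and add a top element $\infty$. This is a chain $\Ms$ of type $\omega+1$, monoidal under addition. Let $\infty$ act as the zero functor, and let each strict inequality act as the zero transformation. This is an action, since addition is strictly monotone on $\Nb^2$.
\item Suppose that $G$ is cocontinuous. Let $\Ms$ be the category of $\Nb^2$-graded sets under convolution, and put $m\cdot X=\coprod_{i,j}\coprod_{m_{ij}}G^iX$. Identify $(i,j)$ with a singleton of that degree.
\end{enumerate}
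In both cases the $\lambda_{ij}$ induce natural maps $\lambda_m:m\cdot\Sc X\to\Sc(m\cdot X)$. Writing the product of $\Ms$ as juxtaposition, define
\begin{gather*}
\Cs=\Ms\times\As,\qquad \Tc(m,X)=(m,\Sc X),\\
(m,X)\otimes(m',X')=(mm',\ m'\cdot X+m\cdot X').
\end{gather*}
The second component of an iterated product of objects $(m_k,X_k)$ is $\coprod_k\widehat m_k\cdot X_k$, where $\widehat m_k$ is the product of the $m_l$ with $l\ne k$. This makes $\Cs$ symmetric monoidal, with unit $((0,0),0)$.

Let $\varphi$ be the identity on the first component. On the $k$-th summand of the second, let it be $\lambda_{\widehat m_k}$ followed by $\Sc$ of the coproduct insertion. By \eqref{eq:lambda}, all iterates of $\varphi$ have the same description. The axioms of a monoidal monad then hold summand by summand.

In case (II), $\otimes$ preserves all small colimits. In case (I), it preserves reflexive coequalizers if $G$ does, since a reflexive pair in $\Ms$ consists of identities. It also preserves filtered colimits if $G$ does. Indeed, a filtered diagram $(m_s)$ in $\Ms$ is either eventually constant, or has the unattained supremum $\infty$. In the latter case each $m_s\cdot X$ is killed by some transition map, and the colimit is $0=\infty\cdot X$.

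We have $\Cs^\Tc=\Ms\times\As^\Sc$. For an $\Sc$-algebra $Y$, let $L_{ij}Y$ be the universal $\Sc$-algebra $W$ equipped with a map $f:G^iY\to W$ such that
\begin{equation}\label{eq:L}
f\circ G^iy=\bar f\circ\lambda_{ij}.
\end{equation}
If $Y=\Sc X$ is free, such maps correspond to arbitrary maps $G^iX\to W$. In particular there is exactly one for $Y=\Sc0$, and the same is true with any $m$ in place of $(i,j)$. Bilinearity in $\Cs$ is a condition of the form \eqref{eq:L} on each summand, so
\[
\bigl((i,j),\Sc0\bigr)\boxtimes(m,Y)=\bigl((i,j)m,\ L_{ij}Y\bigr).
\]
Take $A=((1,0),\Sc0)$, $B=((0,1),\Sc0)$ and $C=((0,0),Y)$. The second components of $(A\boxtimes B)\boxtimes C$ and $A\boxtimes(B\boxtimes C)$ are $L_{11}Y$ and $L_{10}L_{01}Y$. Thus we need data for which $\As^\Sc$ is cocomplete and
\begin{equation}\label{eq:fail}
L_{11}Y\not\cong L_{10}L_{01}Y.
\end{equation}

If $\lambda$ is invertible, then $GY$ is an algebra through $Gy\circ\lambda^{-1}$, and \eqref{eq:L} gives
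\begin{equation}\label{eq:invertible}
L_{10}Y=GY,\qquad L_{11}Y=L_{01}GY.
\end{equation}

\subsection{Example: partial operators}\label{ss:partial}

Let $\As$ be the category of linear maps $t:Y_1\to Y_0$ between vector spaces over a field. Put
\[
NY=(0\to tY_1\oplus Y_1)\qquad\text{and}\qquad\Sc Y=Y\oplus NY.
\]
The functor $N$ is additive and finitary, and $N^2=0$. So $\Sc$ is a finitary monad, whose multiplication adds the two copies of $NY$, and $\As^\Sc$ is cocomplete. An algebra is an object $Y$ with two further linear maps
\[
d:tY_1\to Y_0\qquad\text{and}\qquad x:Y_1\to Y_0.
\]
Let $G=(-)^{\Nb}$. This functor is exact and commutes with $N$, which gives an invertible $\lambda$. Let $\kappa$ kill the summand $Y_1$ of $NY$ and fix the others. We use construction (I).

For $(i,j)=(0,1)$, condition \eqref{eq:L} on $f=(f_1,f_0)$ says that $f_0$ commutes with $d$ and $f_0x=0$. Let $J(Y)$ be the least subspace $J\subseteq Y_0$ with
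\[
xY_1\subseteq J\qquad\text{and}\qquad d(J\cap tY_1)\subseteq J.
\]
Every such $f_0$ kills $J(Y)$, and $t$ and $d$ descend to $Y_0/J(Y)$. Hence
\[
L_{01}Y=\bigl(Y_1\to Y_0/J(Y)\oplus Y_1\bigr),
\]
where $t$ and $d$ are the induced maps into the first summand and $x$ is the inclusion of the second.

Now let $Y_1=Y_0$ have basis $e_0,e_1,\dots$. Let $t$ be the identity, let $de_n=e_{n+1}$, and let $x$ be the projection onto the span of $e_0$. Then $J(Y)=Y_0$. So $t=0$ in $L_{01}Y$, and hence also in $L_{10}L_{01}Y=GL_{01}Y$.

On the other hand, let $V_n$ be the span of $e_0,\dots,e_n$. The subspace $\bigcup_nV_n^{\Nb}$ of $Y_0^\Nb$ contains the image of $x$ and is stable under $d$, so it contains $J(GY)$. It does not contain $(e_0,e_1,\dots)$. Therefore $t\neq0$ in $L_{11}Y=L_{01}GY$. This proves \eqref{eq:fail} and Theorem~\ref{t:sharp}(a).

\subsection{Example: torsion}

Let $\As$ be the category of abelian groups and $\Sc=\Zb[x]\otimes(-)$. Let $GY$ be the subgroup of $Y$ killed by $2$. This functor is additive and finitary, so there is a canonical isomorphism $\lambda$. Let $\kappa$ be induced by $x\mapsto0$, and use construction (I). Then $L_{01}Y=\Zb[x]\otimes(Y/xY)$.

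Take $Y=\Zb$, with $x$ acting as $2$. By \eqref{eq:invertible}, $L_{11}Y=0$, while $L_{10}L_{01}Y=(\Zb/2)[x]$. This proves Theorem~\ref{t:sharp}(b).

\subsection{Example: endofunctors without algebras}\label{ss:large}

As in Ad\'amek's example of a monad whose algebras lack coequalizers \cite{Ada}, we arrange for one identification to start a process that never ends.

Let $\Rs$ be a cocomplete category with an endofunctor $E$ such that no object $R$ admits a map $ER\to R$. We use two instances.
\begin{itemize}
\item $\Rs$ is the ordered class of ordinals and $E\alpha=\alpha+1$.
\item $\Rs$ consists of the ordinal-indexed families of sets $(R_\alpha)$ that are eventually empty, and $(ER)_\alpha=\prod_{\beta<\alpha}R_\beta$. If $\alpha$ is least with $R_\alpha$ empty, then $(ER)_\alpha$ is nonempty.
\end{itemize}

An object $Y$ of $\As_0$ is a pointed set $(|Y|,*)$ together with a \emph{fiber} $Y_s\in\Rs$ for each $s\in|Y|$. A morphism is a pointed map $f$ together with maps $Y_s\to Y'_{f(s)}$. This category is cocomplete: take the colimit of the pointed sets, and over each class the colimit of the fibers over its members.

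Let $\As$ be obtained by adjoining a new terminal object $\top$, with no maps into $\As_0$. Diagrams in $\As_0$ keep their colimits, and all other diagrams have colimit $\top$. So the functor $G$ with $G\top=\top$ and $GY=0$ for $Y\in\As_0$ is cocontinuous.

Put $\Sc\top=\top$. For $Y\in\As_0$, let $\Sc Y$ be $Y$ with two new points $c$ and $c'$, whose fibers are $E(Y_*)$ and $0$. The unit is the inclusion, and the multiplication identifies the two copies of each new point. Let $\kappa$ send $c'$ to $*$ and fix everything else. There is exactly one $\lambda$, and it satisfies the required equations, since parallel maps out of $0$ or $\top$ are equal. We use construction (II).

An algebra other than $\top$ is an object $Y\in\As_0$ with points $c$ and $c'$ and a map $E(Y_*)\to Y_c$. Necessarily $c\ne*$. Consider a reflexive pair of such algebras with codomain $Y$, and let $Y\to Q$ be its coequalizer in $\As_0$. If $c=*$ in $Q$, the only cocone of algebras is the one to $\top$, which is thus the coequalizer. Otherwise, replace the fiber $Q_c$ by the pushout of
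\[
E(Q_*)\longleftarrow E(Y_*)\longrightarrow Q_c.
\]
The result is an algebra. Its morphisms to an algebra $W$ correspond to the maps $Q\to W$ whose composite with $Y\to Q$ is a morphism of algebras. So it is the coequalizer. Having reflexive coequalizers, $\As^\Sc$ is cocomplete \cite{Li}.

Let $Y$ be the algebra with two points $*$ and $c=c'$, with fibers $0$ and $E0$, and with the identity map $E(Y_*)\to Y_c$. A map from $Y$ to an algebra in $\As_0$ that satisfies \eqref{eq:L} for $(0,1)$ must send $c$ to $c$ and $c'$ to $*$. There is no such map. Hence $L_{01}Y=\top$ and $L_{10}L_{01}Y=\top$. But $GY=0$, so $L_{11}Y=\Sc0$. This proves \eqref{eq:fail}.

For the first choice of $\Rs$, morphisms of $\As_0$ are determined by their underlying functions. The object with two points and initial fibers is then a generator of $\As$. For the second choice, the functors $Y\mapsto|Y|$ and $Y\mapsto\coprod_s(Y_s)_\alpha$ on $\As_0$ preserve pushouts, so they take epimorphisms to surjections. Then $\As$ is cowellpowered. Both properties pass to $\Ms\times\As$. This proves parts (c) and (d), and completes the proof of Theorem~\ref{t:sharp}.

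\subsection{Example: missing tensor products}

Ad\'amek \cite{Ada} constructs a monad on the category of graphs whose category of algebras is not cocomplete. By \cite{Li}, some reflexive pair $Y$ of its algebras has no coequalizer.

Let $\As$ be the category of reflexive pairs of graphs with a chosen section, and let $\Sc$ be this monad applied pointwise. Let $G$ send a diagram to the constant diagram at its colimit. Let $\lambda$ be the comparison map and $\kappa$ the identity. Construction (II) yields a locally presentable category satisfying (B) and (C).

For $(i,j)=(1,0)$, the maps $GY\to W$ satisfying \eqref{eq:L} are the cocones of algebras from $Y$ to $\lim W$. Fix a vertex $s$ of the indexing category. If $W$ is the right Kan extension of an algebra $W_0$ from $s$, then $\lim W=W_0$. So if $L_{10}Y$ existed, its value at $s$ would be a coequalizer of $Y$. Thus $\boxtimes$ does not exist, and statement (i) of Theorem~\ref{t:main} can fail.

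\subsection{Example: an interchange law that does not lift}

For $p\le1$, Proposition~\ref{p:criterion} asks only for representability. For $p=2$ this is no longer enough.

\begin{theorem}\label{t:duoidal}
There is a finitary $(2,0)$-monoidal monad on a locally finitely presentable duoidal category $(\Cs,\diamond,\star)$ with the following properties. Both products preserve reflexive coequalizers. Both $\varphi_1$ and $\varphi_2$ are representable, so each monoidal structure lifts. The duoidal structure does not lift.
\end{theorem}
\begin{proof}
Take the data of Section~\ref{ss:partial} and let $\Cs=(\Nb\cup\{\infty\})\times\As$. Restrict the action (I) along $m\mapsto(m,0)$ and along $m\mapsto(0,m)$, with $\infty\mapsto\infty$. Section~\ref{ss:extension} then gives two products $\diamond$ and $\star$ on $\Cs$ with the same unit, and monoidal structures $\varphi_1$ and $\varphi_2$ on $\Tc$.

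Evaluate a word $\sigma$ at objects $(m_k,X_k)$. The first component is $\sum_km_k$. The second is a direct sum with one summand for each $k$. This summand is $0$ if $m_l=\infty$ for some $l\ne k$. Otherwise, let $i_k$ be the sum of those $m_l$, $l\neq k$, for which the smallest subword containing the $k$-th and $l$-th variables is a $\diamond$-product. Define $j_k$ likewise with $\star$. The summand is then $G^{i_k}X_k$, and $\varphi_\sigma$ acts on it by $\lambda_{i_kj_k}$.

Passing from the word $(z_1\star z_2)\diamond(z_3\star z_4)$ to $(z_1\diamond z_3)\star(z_2\diamond z_4)$ moves the term $m_{5-k}$ from $i_k$ to $j_k$. Let $\zeta$ be the identity on the first component and diagonal on the second. On the $k$-th summand let it be the identity if $m_{5-k}=0$, and zero otherwise. This is natural in the $X_k$. It is natural in $m_l$ because a strict increase of $m_l$ acts as zero on the summands with $k\ne l$, while the $l$-th entry of $\zeta$ does not depend on $m_l$. Let the unit maps be the canonical isomorphisms.

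No structure map increases $i_k$. Hence a composite of structure maps is the identity on the summands for which $i_k$ is the same at both ends, and zero on the others. All the duoidal axioms follow. Equation \eqref{eq:double} holds because on each summand its two sides are either both zero or both $\lambda_{i_kj_k}$. The conditions on the unit maps follow from naturality of $\eta$. So $\Tc$ is $(2,0)$-monoidal.

The product $\star$ satisfies (C), so $\varphi_2$ is representable by Proposition~\ref{p:preserve}. For a word $\sigma$ in $\diamond$ and its unit, $\varphi_\sigma$ is invertible. Then $\sigma(A)$ is an algebra through $\sigma(a)\circ\varphi_\sigma^{-1}$, and the $\sigma$-linear maps are the morphisms of algebras out of it. So $\varphi_1$ is representable, with $u_1$ the identity.

Finally, take the algebra $Y$ of Section~\ref{ss:partial}, and evaluate the interchange law at
\[
z_1=(0,Y),\qquad z_2=z_3=(1,0),\qquad z_4=(0,0).
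\]
It is the identity of $(2,GY)$. The second components of $u_\sigma$ and $u_\tau$ in \eqref{eq:lift} are the canonical maps
\[
GY\to GL_{01}Y\qquad\text{and}\qquad GY\to L_{01}GY.
\]
The first vanishes on $Y_0^\Nb$, since $J(Y)=Y_0$. The second does not, since $J(GY)\ne Y_0^\Nb$. So no map $\zeta^\Tc$ satisfies \eqref{eq:lift}.
\end{proof}

\end{document}
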